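\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\en}{\mathfrak{e}}
\allowdisplaybreaks

\begin{document}
\title{On the Entire Solutions of the Chern-Simons System\\ of Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the relativistic self-dual Chern-Simons system in $\R^2$ associated with a Cartan matrix of any rank $n$. We prove that every entire radial solution has finite energy and converges at infinity to one of $2^n$ vacua, and that each vacuum occurs for every choice of the vortex numbers. This classification was known for $n\le 2$. We then remove the radial symmetry. The classification, with precise decay rates, holds for all solutions of finite energy. For an arbitrary entire solution, the energy in $B_R$ is $O(R)$. Convergence to a vacuum forces it to be $o(R)$, and conversely $o(R)$ implies convergence outside a set of radii of density zero. The latter conclusion fails for some solutions with energy at most $\varepsilon R$, for every $\varepsilon>0$.
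\end{abstract}

\section{Introduction}

The self-dual Chern-Simons equations go back to Hong-Kim-Pac \cite{HKP} and Jackiw-Weinberg \cite{JW} for an Abelian gauge field, and to Kao-Lee \cite{KL} and Dunne \cite{D} for a non-Abelian one. When the Higgs field is a combination of simple root step operators, the equations for a gauge group of rank $n$ reduce to
\begin{equation}\label{sys}
\Delta u_i+\sum_{j=1}^nK_{ij}e^{u_j}\Big(1-\sum_{k=1}^nK_{jk}e^{u_k}\Big)=4\pi\sum_{a}N_{ia}\delta_{p_a}\quad\text{in }\R^2,
\end{equation}
where $i\in I=\{1,\dots,n\}$; see \cite{Y}. There are finitely many vortex points $p_a$, and the $N_{ia}\ge0$ are real. We put $N_i=\sum_aN_{ia}$. By an \emph{entire solution} we mean a distributional solution for which each $u_i-2\sum_aN_{ia}\log|x-p_a|$ is locally bounded. For a radial solution, the only vortex point is the origin.

Throughout the paper we assume that
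\begin{equation}\label{K}
K\text{ is symmetric and positive definite, and }K_{ij}\le0\text{ for }i\ne j.
\end{equation}
This covers all semi-simple Lie algebras. Indeed, a Cartan matrix can be written as $K\,\mathrm{diag}(d_1,\dots,d_n)$ with $d_i>0$ and $K$ as in \eqref{K}, and the factors $d_i$ disappear when $u_i+\log d_i$ is taken as the unknown. The same applies to every $2\times2$ matrix with positive diagonal, negative off-diagonal entries and positive determinant.

Let $\one=(1,\dots,1)$ and
$$y_i=e^{u_i},\qquad w=\one-Ky,\qquad f_i=y_iw_i,$$
so that \eqref{sys} reads $\Delta u=-Kf$ away from the vortex points. For $S\subset I$, let $K_S$ be the corresponding principal submatrix. The \emph{vacuum} $\rho^S\in\R^n$ is the vector which equals $K_S^{-1}\one$ on $S$ and vanishes off $S$. We write $\rho=\rho^I$. A solution is {\bf of type $S$} if
$$y(x)\to\rho^S\quad\text{as }|x|\to\infty .$$
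It is {\bf topological} if $S=I$, {\bf non-topological} if $S=\emptyset$, and of {\bf mixed type} otherwise. Up to normalization, the energy of the field configuration in $B_R$ is
$$E(R)=\int_{B_R}\en\,dx,\qquad \en=\sum_iy_i|\nabla u_i|^2+W,\qquad W=\sum_iy_iw_i^2 .$$

Huang-Lin \cite{HL1} proved that each entire radial solution of the $SU(3)$ system is of one of these types, and determined its decay. In \cite{HL2} they extended the result to the $2\times2$ matrices just mentioned. Their method follows the intersections of the two components, and we know of no classification for $n\ge3$. Without radial symmetry, Choe-Kim-Lee-Lin \cite{CKLL} record that even the integrability of the nonlinear terms is unknown in rank two. As for existence, Yang \cite{Y} found topological solutions in every rank. In rank two, non-topological solutions were constructed in \cite{ALW,CKL1,CL}, and mixed type solutions in \cite{CKL2,CKL3,CKLL}.

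Our first result is the radial classification in every rank.

\begin{theorem}\label{thmA}
Every entire radial solution of \eqref{sys} has finite energy and is of type $S$ for some $S\subset I$.
\end{theorem}

The next theorem needs no symmetry. In particular, it gives the decay rates of the solutions in Theorem \ref{thmA}.

\begin{theorem}\label{thmB}
For an entire solution of \eqref{sys}, the following are equivalent:
\begin{itemize}
\item[(a)] $E(\infty)<\infty$;
\item[(b)] $W\in L^1(\R^2)$;
\item[(c)] $f_i\in L^1(\R^2)$ for all $i$;
\item[(d)] for some $C$, $u_i(x)\ge-C\log|x|$ for all $i$ and all large $|x|$.
\end{itemize}
If they hold, then $u$ is of type $S$ for some $S\subset I$, and as $|x|\to\infty$,
\begin{align}
u_j(x)&=-\beta_j\log|x|+c_j+o(1)\quad\text{with }\beta_j>2, &&j\notin S,\label{asyJ}\\
u_i(x)&=\log\rho_i^S+O(|x|^{-b})\quad\text{with }b=\min_{j\notin S}\beta_j, &&i\in S.\label{asyS}
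\end{align}
When $S=I$, the error in \eqref{asyS} is exponentially small. Setting $\beta_i=0$ for $i\in S$, we have
\begin{equation}\label{flux}
\int_{\R^2}f\,dx=2\pi K^{-1}(2N+\beta),\qquad E(\infty)=2\pi\rho\cdot(2N+\beta).
\end{equation}
\end{theorem}

One may ask whether every entire solution has a type. The answer is no, and the threshold is linear growth of the energy.

\begin{theorem}\label{thmC}
Let $u$ be any entire solution of \eqref{sys}.
\begin{itemize}
\item[(1)] We have $\sum_ie^{u_i}\le\sum_i\rho_i$ in $\R^2$. At infinity, $u=O(|x|)$ and $E(R)=O(R)$.
\item[(2)] If $u$ is of some type $S$, then $u=o(|x|)$ and $E(R)=o(R)$.
\item[(3)] If $E(R)=o(R)$, then there are $S\subset I$ and $Z\subset(0,\infty)$, with $Z\cap(0,R)$ of measure $o(R)$, such that
$$y(x)\to\rho^S\quad\text{as }|x|\to\infty,\ |x|\notin Z.$$
If $S=I$, then $u$ is a topological solution of finite energy.
\end{itemize}
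The hypothesis of (3) is optimal:
\begin{itemize}
\item[(4)] For every $\varepsilon>0$ there is an entire solution without vortices such that $E(R)\le\varepsilon R$ for all $R$, the conclusion of (3) fails, and no $f_i$ is integrable.
\end{itemize}
\end{theorem}

Two questions about non-radial solutions remain open here, both for $S\ne I$. We do not know whether $Z$ can always be taken empty in (3), nor whether a solution of type $S$ must have finite energy.

Finally, the list of types in Theorem \ref{thmA} cannot be shortened.

\begin{theorem}\label{thmD}
Let $N\in[0,\infty)^n$ and $S\subset I$. There is $\Lambda>0$ with the following property. For any numbers $\alpha_j\le-\Lambda$ $(j\notin S)$, there are $\alpha_i\in\R$ $(i\in S)$ such that the radial solution with
$$u(r)=2N\log r+\alpha+o(1)\quad\text{as }r\to0^+$$
is entire and of type $S$. Thus all $2^n$ types occur.
\end{theorem}

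The splitting of the nonlinearity into the $f_i$, and the use of the Pohozaev identity to prove their integrability, come from \cite{HL1}. We never compare two components, however. In place of the componentwise bounds of \cite{HL1,HL2}, we bound $\sum_ie^{u_i}$ by the Keller-Osserman method \cite{Ke,O}. We then use the Bogomol'nyi identity of the model, which expresses $\en$ as a Laplacian, to show that a radial solution has energy $o(R)$. A covering by bad discs, as in Ginzburg-Landau theory \cite{BBH}, turns this into convergence. The linear bound in Theorem \ref{thmC} rests on an estimate of Imbert-Silvestre \cite{IS}. Degree theory was used for radial solutions of rank two in \cite{CKL1,CKL3,CL}.

Sect.~2 contains the a priori estimates, and Sect.~3 treats solutions of sublinear energy. Theorem \ref{thmB} is proved in Sect.~4 and Theorem \ref{thmA} in Sect.~5. In Sect.~6 we complete the proof of Theorem \ref{thmC}, and in Sect.~7 we prove Theorem \ref{thmD}.

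\section{A PRIORI ESTIMATES}

On $\R^n$ we use the maximum norm $|\cdot|$. Subscripts $A,B\subset I$ denote subvectors and blocks, and terms indexed by the empty set are omitted. A bar denotes the mean over the circle $|x|=r$. We fix $R_0>3$ such that all vortex points lie in $B_{R_0-3}$. By elliptic regularity, $u$ is smooth away from these points and $u_i-2\sum_aN_{ia}\log|x-p_a|$ is $C^1$. In particular, $y$ is continuous on $\R^2$.

A matrix satisfying \eqref{K} has an inverse with non-negative entries and positive diagonal \cite[Chapter 6]{BP}. It follows that \eqref{K} passes to the principal submatrices and to the Schur complements
$$K^A=K_{A^c}-K_{A^cA}K_A^{-1}K_{AA^c},$$
and that $\rho_i^S>0$ for $i\in S$. Put $\delta_0=(2\max_jK_{jj})^{-1}$. For $y\ge0$ we have
\begin{equation}\label{wj}
w_j\ge1-K_{jj}y_j,\qquad\text{so that}\qquad w_j\ge\tfrac12\ \text{ if }y_j\le\delta_0.
\end{equation}
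Hence $\rho^S_i\ge2\delta_0$ for $i\in S$, and distinct vacua are at distance at least $2\delta_0$. The zeros of $W$ in $[0,\infty)^n$ are exactly the vacua. We set
$$T=\sum_iy_i,\qquad T_0=\sum_i\rho_i,\qquad q=y\cdot Ky,\qquad\Phi=T-\rho\cdot u .$$

\begin{lemma}\label{bog}
Away from the vortex points,
$$\Delta T=\en-\sum_if_i,\qquad\Delta\Phi=\en .$$
Moreover,
\begin{equation}\label{EPhi}
E(R)=2\pi R\,\overline\Phi{}'(R)+4\pi\rho\cdot N\quad\text{for }R\ge R_0.
\end{equation}
\end{lemma}

\begin{proof}
We have $\Delta y_i=y_i|\nabla u_i|^2+y_i\Delta u_i$ and
$$y\cdot\Delta u=-Ky\cdot f=(w-\one)\cdot f=W-\sum_if_i .$$
Also $\rho\cdot\Delta u=-\sum_if_i$, because $K\rho=\one$. This gives both identities. The flux of $\nabla T$ through $\partial B_\varepsilon(p_a)$ tends to $0$ with $\varepsilon$, while that of $\nabla u_i$ tends to $4\pi N_{ia}$. So \eqref{EPhi} follows from the divergence theorem.
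\end{proof}

\begin{lemma}\label{KO}
\begin{itemize}
\item[(1)] A solution on $\overline{B_R}$ satisfies $T\le\max\{T_0,\max_{\partial B_R}T\}$.
\item[(2)] An entire solution satisfies $T\le T_0$.
\end{itemize}
\end{lemma}

\begin{proof}
{\it Step 1. The function $h=T/T_0$ satisfies $\Delta h\ge(h-1)^3$ where $h\ge1$, away from the vortex points.}

The Cauchy-Schwarz inequality gives
$$q^2\le T\sum_iy_i(Ky)_i^2,\qquad T^2=(\rho\cdot Ky)^2\le T_0\,q .$$
By Lemma \ref{bog},
$$\Delta T\ge W-\sum_if_i=\sum_iy_i(Ky)_i^2-q\ge q\Big(\frac qT-1\Big).$$
Since $q\ge T_0h^2$ and $q/T\ge h$, we get $\Delta h\ge h^2(h-1)\ge(h-1)^3$ where $h\ge1$.

{\it Step 2. Let $b>0$ satisfy $\Delta b\le b^3$ in $B_R$ and $\limsup(h-1-b)\le0$ at $\partial B_R$. Then $h-1\le b$ in $B_R$.}

Otherwise, for small $\eta>0$, the function
$$h-1-b+\eta\sum_{p_a\in B_R}\log\frac{|x-p_a|}{2R}$$
has a positive maximum at an interior point which is not a vortex point. There $h-1>b$, so its Laplacian is at least $(h-1)^3-b^3>0$. This is impossible.

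Part (1) follows by taking $b$ constant. For part (2), take $b=\sqrt8R/(R^2-|x|^2)$ and let $R\to\infty$.
\end{proof}

Thus, for an entire solution, $y$, $w$ and $f$ are bounded, $u$ is bounded above, and $\Phi$ is bounded below.

\begin{lemma}\label{lip}
For an entire solution, $|\nabla y_i|\le C$ on $\{|x|\ge R_0-1\}$.
\end{lemma}

\begin{proof}
The function $v=\log T_0-u_i$ is non-negative and has bounded Laplacian in $B_1(x)$. So it differs from its harmonic replacement, which is non-negative, by a function bounded in $C^1$. The gradient estimate for non-negative harmonic functions gives $|\nabla v(x)|\le C(1+v(x))$. Hence $|\nabla y_i|\le Ce^{-v}(1+v)\le C$.
\end{proof}

\section{ASYMPTOTIC BEHAVIOR (1): SUBLINEAR ENERGY}

Let $u$ be an entire solution. For $0<\delta<\delta_0$, define the bad set
$$\mathcal B_\delta=\{|x|\ge R_0:\ |y(x)-\rho^S|\ge\delta\text{ for every }S\subset I\}.$$
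On a connected subset of $\{|x|\ge R_0\}\setminus\mathcal B_\delta$, the function $y$ stays within $\delta$ of a single vacuum.

\begin{lemma}\label{cover}
The set $\mathcal B_\delta\cap B_R$ can be covered by at most $C_\delta\int_{B_{R+1}}W$ unit discs.
\end{lemma}

\begin{proof}
The values of $y$ lie in the compact set $\{y\ge0,\ T\le T_0\}$, on which $W$ vanishes only at the vacua. By Lemma \ref{lip}, there are $\ell\in(0,\frac12)$ and $c>0$, depending on $\delta$, such that $W\ge c$ on $B_\ell(x)$ for every $x\in\mathcal B_\delta$. Choose a maximal subset of $\mathcal B_\delta\cap B_R$ with mutual distances at least $2\ell$. The discs of radius $\ell$ about its points are disjoint, and the unit discs about them cover $\mathcal B_\delta\cap B_R$.
\end{proof}

\begin{lemma}\label{type}
Suppose that $W\in L^1(\R^2)$, or that $u$ is radial and $E(R)=o(R)$. Then $u$ is of type $S$ for some $S$.
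\end{lemma}

\begin{proof}
It suffices to show that every $\mathcal B_\delta$ is bounded, because the exterior of a disc is connected. In the first case, the number of discs in Lemma \ref{cover} is bounded independently of $R$, so $\mathcal B_\delta$ is bounded. In the second case, $\mathcal B_\delta$ is a union of circles. At least $r$ unit discs are needed to cover a circle of radius $r$, whereas Lemma \ref{cover} uses $o(r)$. So $\mathcal B_\delta$ contains no large circle.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thmC} (3).}

{\it Step 1. We find $S$.} Let $Z_\delta=\{|x|:x\in\mathcal B_\delta\}$. By Lemma \ref{cover}, $Z_\delta$ has density zero. On each circle of radius $r\in[R_0,\infty)\setminus Z_\delta$, the function $y$ is within $\delta$ of one vacuum $\rho^{S_\delta(r)}$.

The set $\mathcal B_\delta\cap\{R\le|x|\le4R\}$ is covered by $o(R)$ unit discs, and their total angle seen from the origin is $o(1)$. So for large $R$, some radial segment crosses this annulus without meeting $\mathcal B_\delta$. Therefore $S_\delta(r)$ is constant on $[R,4R]\setminus Z_\delta$. Since $[2R,4R]\setminus Z_\delta$ is non-empty for large $R$, the set $S_\delta(r)$ equals a fixed $S$ for all large $r\notin Z_\delta$. As $Z_\delta$ increases when $\delta$ decreases, $S$ does not depend on $\delta$.

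{\it Step 2. We find $Z$.} Take $\delta_k\downarrow0$, and choose $R_k\uparrow\infty$ such that $S_{\delta_k}(r)=S$ for $r\in[R_k,\infty)\setminus Z_{\delta_k}$, and $Z_{\delta_k}\cap(0,R)$ has measure at most $R/k$ for $R\ge R_k$. Then $Z=\bigcup_k\big(Z_{\delta_k}\cap[R_k,R_{k+1})\big)$ has the required properties.

{\it Step 3. The case $S=I$.} Here $\overline\Phi$ is bounded along a sequence of radii tending to infinity. If $E(R)>4\pi\rho\cdot N$ for some $R\ge R_0$, then \eqref{EPhi} and the monotonicity of $E$ give $\overline\Phi(r)\to\infty$. Hence $E(\infty)\le4\pi\rho\cdot N$. By Lemma \ref{type}, $u$ has a type, which must be $I$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thmC} (4).}
We use one-dimensional solutions of the Abelian equation. For $0<s<1$, let $\varphi$ solve
$$\varphi''=-e^\varphi(1-e^\varphi),\qquad\varphi(0)=\log s,\qquad\varphi'(0)=0.$$
Then $\varphi$ is even, concave and defined on $\R$, with $\varphi\le\log s$. Moreover,
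$$\varphi'^2+2e^\varphi-e^{2\varphi}=\mu^2,\qquad\mu=\sqrt{2s-s^2},$$
so $|\varphi'|\le\mu$. Since $K\rho=\one$, the functions $u_i(x)=\log\rho_i+\varphi(x_1)$ solve \eqref{sys} without vortices.

Here $\en=\partial_1^2\Phi$ and $|\partial_1\Phi|=T_0(1-e^\varphi)|\varphi'|\le T_0\mu$. Thus $E(R)\le4T_0\mu R$, and $\mu\to0$ as $s\to0$. On the other hand, every circle about the origin meets the line $x_1=0$, where $y=s\rho$ is not a vacuum. Finally, each $f_i$ is positive and independent of $x_2$, hence not integrable. \qed

\section{ASYMPTOTIC BEHAVIOR (2): FINITE ENERGY}

From now on, $J=I\setminus S$.

\begin{lemma}\label{asy}
Let $u$ be an entire solution of type $S$ with $y_j\in L^1(\R^2)$ for all $j\in J$. Then \eqref{asyJ} and \eqref{asyS} hold, with exponential decay if $S=I$. Moreover, $f\in L^1(\R^2)$ and \eqref{flux} holds.
\end{lemma}

\begin{proof}
Let $\xi=(u_i-\log\rho_i^S)_{i\in S}$, which tends to $0$ at infinity. If $J=\emptyset$, Steps 1 and 2 are not needed.

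{\it Step 1. We show that $u_j=-\beta_j\log|x|+o(\log|x|)$ with $\beta_j\ge2$, for $j\in J$.}

We eliminate $f_S$, as is done for rank two in \cite{CKLL}, by setting $z=u_J-K_{JS}K_S^{-1}\xi$. Then $z-u_J\to0$. For large $|x|$, by \eqref{wj},
\begin{equation}\label{z}
\Delta z=-K^Sf_J,\qquad\tfrac12y_j\le f_j\le Cy_j\quad(j\in J).
\end{equation}
Modify $z$ on a compact set so that it is smooth in $\R^2$. Then $z$ is bounded above and $g=-\Delta z\in L^1\cap L^\infty$. Following the usual argument for the Liouville equation \cite{ChLi}, put
$$z^0(x)=-\frac1{2\pi}\int_{\R^2}\log\frac{|x-\zeta|}{1+|\zeta|}\,g(\zeta)\,d\zeta,\qquad\beta_J=\frac1{2\pi}\int_{\R^2}g .$$
For $|x-\zeta|\ge1$, the logarithm is at most $\log(2+|x|)$ in absolute value. The disc $|x-\zeta|<1$ contributes $O(1)+o(\log|x|)$. So dominated convergence gives $z^0/\log|x|\to-\beta_J$.

Each component of $z-z^0$ is harmonic and bounded above by $C\log(2+|x|)$, hence constant. This proves the expansion, and $\beta_j\ge2$ because $y_j\in L^1$. Note also that $r\overline z'(r)\to-\beta_J$.

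{\it Step 2. We show that $\beta_j>2$ and prove \eqref{asyJ}.}

Suppose that $J_0=\{j\in J:\beta_j=2\}$ is non-empty. Let $\theta=\big((K^S)_{J_0}\big)^{-1}\one$, which has positive entries, and put
$$\psi=\sum_{j\in J_0}\theta_j(z_j+2\log|x|).$$
For $j\in J\setminus J_0$, we have $f_j=O(|x|^{-2-\eta})$ with some $\eta>0$. So by \eqref{z},
$$\Delta\psi=-\sum_{j\in J_0}f_j+O(|x|^{-2-\eta})\le C|x|^{-2-\eta}$$
for large $|x|$. Since $r\overline\psi{}'\to0$, integration from $r$ to $\infty$ gives $r\overline\psi{}'\ge-Cr^{-\eta}$. Hence $\overline\psi$ is bounded below.

By Jensen's inequality, $r^2\sum_{j\in J_0}\overline{e^{z_j}}\ge c>0$ for large $r$. This contradicts $y_j\in L^1$. Therefore all $\beta_j>2$, and $g=O(|x|^{-2-\eta})$ for some $\eta>0$. It follows that $z^0+\beta_J\log|x|$ has a limit at infinity, which is \eqref{asyJ}.

{\it Step 3. We prove \eqref{asyS}.}

Let $D=\mathrm{diag}(\rho^S_i)_{i\in S}$. Since $w_S=-K_S(y_S-\rho^S_S)-K_{SJ}y_J$, we have
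$$K_S^{-1}\Delta\xi=-f_S-K_S^{-1}K_{SJ}f_J=DK_SD\xi+O(|\xi|^2+|y_J|).$$
The matrix $DK_SD$ is positive definite. So for some $\kappa>0$ and large $|x|$, the function $X=\xi\cdot K_S^{-1}\xi$ satisfies
$$\Delta X\ge2\xi\cdot K_S^{-1}\Delta\xi\ge2\kappa^2X-C|y_J|^2 .$$
Here $X\to0$ and $|y_J|^2=O(|x|^{-2b})$. Outside a large disc,
$$(\Delta-2\kappa^2)|x|^{-2b}\le-\kappa^2|x|^{-2b}.$$
The maximum principle gives $X\le C|x|^{-2b}$. If $J=\emptyset$, we compare with $Ce^{-\kappa|x|}$ instead.

{\it Step 4. We prove \eqref{flux}.}

For large $|x|$ we have $|f|\le C(|\xi|+|y_J|)$, so $f\in L^1$. Hence
$$r\overline u'(r)=2N-\frac1{2\pi}K\int_{B_r}f$$
has a limit as $r\to\infty$. By \eqref{asyJ} and \eqref{asyS}, this limit is $-\beta$, which gives the first formula. Since $\overline T$ is bounded, $r\overline T{}'(r)\to0$ along a sequence $r\to\infty$. The second formula follows from \eqref{EPhi} along this sequence.
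\end{proof}

\noindent{\bf Proof of Theorem \ref{thmB}.}
Clearly (a) implies (b). So does (c), since $W=w\cdot f$ and $w$ is bounded. If (d) holds, then $\overline\Phi(r)\le C\log r$ for large $r$. As $E$ is non-decreasing, \eqref{EPhi} then shows that $E$ is bounded. Thus (d) implies (a).

Now assume (b). By Lemma \ref{type}, $u$ is of some type $S$. By \eqref{wj}, $y_j\le4W$ for $j\in J$ and large $|x|$. So Lemma \ref{asy} applies, and it gives (a), (c), (d) and the remaining assertions. \qed

\section{CLASSIFICATION OF RADIAL SOLUTIONS}

For $p\in\R^n$, write $\|p\|^2=p\cdot K^{-1}p$. Given $S\subset I$, put
$$w^S=\one-K\rho^S,\qquad Q=(y-\rho^S)\cdot K(y-\rho^S).$$
Note that $w_i^S=0$ for $i\in S$, and $w^S_j\ge1$ for $j\in J$. Let $G(y)=T-\frac12q$.

\begin{lemma}[The Pohozaev identity]\label{poh}
For a radial solution, the function $H=\frac12\|u'\|^2+G(y)$ satisfies
\begin{equation}\label{H}
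H'=-\frac1r\|u'\|^2 .
\end{equation}
Moreover, for every $S\subset I$,
\begin{equation}\label{P}
\frac{r^2}2\|u'\|^2+r^2\Big(w^S\cdot y-\frac Q2\Big)+\int_0^rsQ\,ds=2\|N\|^2+2\int_0^rs\,w^S\cdot y\,ds .
\end{equation}
\end{lemma}

\begin{proof}
We have $(G(y))'=f\cdot u'$ and $K^{-1}(u''+u'/r)=-f$. This gives \eqref{H}, and hence
$$\big(r^2(H-G(\rho^S))\big)'=2r\big(G(y)-G(\rho^S)\big).$$
Now $G(y)-G(\rho^S)=w^S\cdot y-\frac12Q$, and $r^2H\to2\|N\|^2$ as $r\to0$. Integration gives \eqref{P}.
\end{proof}

We shall also use the integrated equation
\begin{equation}\label{mass}
K^{-1}ru'(r)=2K^{-1}N-\int_0^rsf\,ds ,
\end{equation}
and the notation
$$m(r)=\int_0^rs\sum_{j\in J}y_j\,ds,\qquad P(r)=\int_0^rsQ\,ds .$$

\noindent{\bf Proof of Theorem \ref{thmA}.}

{\it Step 1. We show that $E(R)=o(R)$.}

By Lemma \ref{KO}, $H$ is bounded below. So \eqref{H} gives $\int_1^\infty\|u'\|^2r^{-1}dr<\infty$. Also $|\Phi'|=|(y-\rho)\cdot u'|\le C\|u'\|$. By \eqref{EPhi}, for $r\ge R\ge R_0$,
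$$E(R)-4\pi\rho\cdot N\le2\pi r\Phi'(r)\le Cr\|u'(r)\| .$$
Consequently,
$$\frac{(E(R)-4\pi\rho\cdot N)_+^2}{R^2}\le C\int_R^{2R}\frac{\|u'\|^2}{r}\,dr\longrightarrow0 .$$
By Lemma \ref{type}, $u$ is of type $S$ for some $S$.

{\it Step 2. We show that $m$ is bounded.}

For $j\in J$ and large $r$, we have $f_j\ge y_j/2$. So \eqref{mass} gives $r^2\|u'\|^2\ge c(m-C)_+^2$. Inserting this in \eqref{P} and dropping the term $r^2w^S\cdot y\ge0$, we obtain
$$c\,(m-C)_+^2+P-\tfrac12rP'\le C+Cm .$$
If $m\to\infty$, then $P+1\le\frac12rP'$ for large $r$, so that $(P+1)/r^2$ is eventually non-decreasing. But $Q\to0$ gives $P=o(r^2)$, a contradiction.

Thus $y_j\in L^1(\R^2)$ for $j\in J$, and the energy is finite by Lemma \ref{asy}. \qed

\begin{remark}\rm
For a radial non-topological solution, let $r\to\infty$ in \eqref{P} with $S=\emptyset$. Using $T=\sum_if_i+q$ and \eqref{flux}, we get
$$\|\beta\|^2-4\|N\|^2-4\rho\cdot(2N+\beta)=2\int_0^\infty rq\,dr>0 .$$
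This extends to every rank the restriction on the decay exponents found in \cite{HL1,HL2}.
\end{remark}

\section{LINEAR GROWTH OF ENTIRE SOLUTIONS}

Let $u$ be any entire solution. The difficulty in bounding $u_i$ from below is that the terms $f_k$, $k\ne i$, in its equation may change sign. We remove them by a bounded correction. Fix $i$, and on $\{|x|\ge R_0\}$ set
$$v_k=-\log(K_{kk}y_k),\qquad g_A=v_i-K_{iA}K_A^{-1}v_A,\qquad g=\min_{A\subset I\setminus\{i\}}g_A .$$

\begin{lemma}\label{proj}
We have $v_i-C\le g\le v_i$. For each $x$, there is $A$ such that
$$g_A(x)=g(x)\quad\text{and}\quad\Delta g_A(x)\le C_1e^{-g(x)},$$
where $C_1$ depends only on $K$.
\end{lemma}

\begin{proof}
The first assertion holds because $g_\emptyset=v_i$, the $v_k$ are bounded below, and $-K_{iA}K_A^{-1}$ has non-negative entries.

Fix $x$, and let $\lambda$ minimize $\frac12\lambda\cdot K\lambda+v(x)\cdot\lambda$ among the vectors $\lambda\ge0$ with $\lambda_i=0$. Let $A=\{k:\lambda_k>0\}$. Then
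$$(K\lambda+v)_k\ge0\quad\text{for }k\ne i,\qquad\text{with equality for }k\in A.$$
For $B\subset I\setminus\{i\}$, let $\lambda^B$ equal $-K_B^{-1}v_B$ on $B$ and $0$ elsewhere. Thus $\lambda=\lambda^A$ and $g_B=v_i+(K\lambda^B)_i$. By \eqref{K},
$$K_B(\lambda-\lambda^B)_B=K_B\lambda_B+v_B\ge(K\lambda+v)_B\ge0 .$$
Hence $\lambda\ge\lambda^B$, and so $g_A(x)\le g_B(x)$. This shows that $g_A(x)=g(x)$.

For $k\notin A\cup\{i\}$, we have $v_k\ge-(K\lambda)_k\ge0$. This means $K_{kk}y_k\le1$, so $f_k(x)\ge0$ by \eqref{wj}. Since $\Delta v=Kf$ and $K^A$ satisfies \eqref{K}, at $x$ we have
$$\Delta g_A=\sum_{k\notin A}K^A_{ik}f_k\le K^A_{ii}f_i\le C_1e^{-v_i}\le C_1e^{-g}.\qedhere$$
\end{proof}

We call a continuous function $\psi$ \emph{$\gamma$-superharmonic} if $\Delta\phi(x)\le0$ whenever $\phi\in C^2$ touches $\psi$ from below at $x$ and $|\nabla\phi(x)|\ge\gamma$. We use the following special case of \cite[Theorem 5.1]{IS}.

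\begin{quote}\it
There are absolute constants $\gamma_0,\sigma,C>0$ with the following property. If $\psi\ge0$ is $\gamma_0$-superharmonic in $B_2$ and $\inf_{B_1}\psi\le1$, then $\{\psi>t\}\cap B_1$ has measure at most $Ct^{-\sigma}$ for all $t>0$.
\end{quote}

\begin{lemma}\label{weak}
Let $\gamma>0$ and $p=\sigma/2$. Let $\psi\ge0$ be continuous on $\{|x|\ge R_1\}$ and $\gamma$-superharmonic in its interior. Then, with an absolute constant $C$,
$$\Big(R^{-2}\int_{R<|x|<3R}\psi^p\,dx\Big)^{1/p}\le C\gamma R\quad\text{for all large }R.$$
\end{lemma}

\begin{proof}
{\it Step 1. We show that $\min_{|x|=2R}\psi\le3\gamma R$ for large $R$.}

Let $b=\kappa\log(|x|/R_1)+\gamma(|x|-R_1)$, where $\kappa>0$ is so large that $b>\psi$ at some point of the circle $|x|=2R_1$. Then $\Delta b>0$ and $|\nabla b|\ge\gamma$. Suppose that $\psi\ge b$ on $|x|=2R$, with $R>R_1$. Since $\psi\ge0=b$ on $|x|=R_1$, the function $\psi-b$ has a negative interior minimum in the annulus between these circles. This contradicts the hypothesis. Hence $\min_{|x|=2R}\psi<b(2R)$, which is at most $3\gamma R$ for large $R$.

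{\it Step 2.} Let $r=R/4$ and $R\le|x_0|\le3R$. Suppose that $\inf_{B_r(x_0)}\psi\le Mr$ with $M\ge\gamma/\gamma_0$. The quoted estimate, applied to $\psi(x_0+r\,\cdot)/(Mr)$, gives
$$\big|\{\psi>tMr\}\cap B_r(x_0)\big|\le Ct^{-\sigma}r^2\quad\text{for all }t>0 .$$
Thus the mean of $\psi^p$ over $B_r(x_0)$ is at most $C(Mr)^p$. Also, $\inf\psi\le CMr$ on any disc of radius $r$ whose center is within $r$ of $x_0$. Starting from the point found in Step 1, a chain of boundedly many such discs covers the annulus. The lemma follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thmC} (1) and (2).}
The bound on $\sum_ie^{u_i}$ is Lemma \ref{KO}.

{\it Step 1. We bound each component in the mean.}

Fix $i$ and $R_1\ge R_0$, and set
$$g_*=\inf_{|x|\ge R_1}g,\qquad\tau=C_1e^{-g_*},\qquad\chi(t)=t+1-e^{-t}.$$
We claim that $\psi=\chi(g-g_*)$ is $3\sqrt\tau$-superharmonic in $\{|x|>R_1\}$.

Let $\phi$ touch $\psi$ from below at $x$, and take $A$ from Lemma \ref{proj}. Since $\chi$ is increasing, $\phi$ also touches the smooth function $\chi(g_A-g_*)$ from below at $x$. With $h=g(x)-g_*\ge0$, we get at $x$
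$$|\nabla\phi|\le2|\nabla g_A|,\qquad
\Delta\phi\le(1+e^{-h})\Delta g_A-e^{-h}|\nabla g_A|^2\le e^{-h}\big(2\tau-|\nabla g_A|^2\big).$$
The claim follows. Since $|u_i|\le\psi+O(1)$, Lemma \ref{weak} shows that
$$L_i:=\limsup_{R\to\infty}\frac1R\Big(R^{-2}\int_{R<|x|<3R}|u_i|^p\,dx\Big)^{1/p}\le Ce^{-g_*/2}<\infty .$$

Suppose now that $u$ is of type $S$. For $i\in S$, the function $u_i$ is bounded at infinity, so $L_i=0$. For $i\notin S$, we have $g_*\to\infty$ as $R_1\to\infty$, so again $L_i=0$.

{\it Step 2. Conclusion.}

The function $\Phi$ is subharmonic for $|x|>R_0$, and $\Phi\le C+C\sum_i|u_i|$. The local maximum principle \cite[Theorem 9.20]{GT} bounds a subharmonic function at the center of a disc by a constant times the $L^p$ mean of its positive part, for any $p>0$. Hence
$$\limsup_{|x|\to\infty}\frac{\Phi(x)}{|x|}\le C\sum_iL_i .$$
Since $u$ is bounded above and all $\rho_i>0$, we have $|u_i|\le C\Phi+C$. Finally, by \eqref{EPhi} and the lower bound on $\Phi$,
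$$\big(E(R)-4\pi\rho\cdot N\big)\log2\le2\pi\big(\overline\Phi(2R)-\overline\Phi(R)\big)\le2\pi\overline\Phi(2R)+C .$$
Both (1) and (2) follow. \qed

\section{EXISTENCE OF SOLUTIONS OF EVERY TYPE}

Fix $N$, $S$ and $\alpha_J$. For $t\in[0,1]$ and $a\in\R^S$, consider the initial value problem
\begin{equation}\label{ivp}
\begin{gathered}
v(r)=v(0)-\int_0^rs\log\frac rs\;Kf(y(s))\,ds,\qquad v_S(0)=a,\quad v_J(0)=\alpha_J,\\
y_i=r^{2tN_i}e^{v_i}\quad(i\in S),\qquad y_j=t\,r^{2tN_j}e^{v_j}\quad(j\in J),
\end{gathered}
\end{equation}
and put $u=2tN\log r+v$. For $t=1$, this is the radial form of \eqref{sys}. For $t=0$, there is no vortex and $y_J\equiv0$.

The contraction principle gives a unique local solution. The set of $(t,a)$ for which it exists on a given interval $[0,R]$ is open, and there $v$ and $y_J$ depend continuously on $(t,a)$ in $C([0,R])$. The proofs of Lemma \ref{KO} (1), Lemma \ref{poh} and \eqref{mass} use only $\Delta u=-Kf(y)$, $\nabla y_i=y_i\nabla u_i$ and the behavior at the origin. So these results hold for \eqref{ivp}, with $tN$ in place of $N$.

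\begin{lemma}\label{apr}
There are constants $L\ge2$, $\Lambda$ and $C$, depending only on $K$, $N$ and $S$, with the following property. Suppose that $\alpha_j\le-\Lambda$ for $j\in J$, that $R\ge L$, and that the solution of \eqref{ivp} exists on $[0,R]$ and satisfies
\begin{equation}\label{bc}
|y_J|\le\delta_0\ \text{ on }[0,R],\qquad y_S(R)=\rho^S_S .
\end{equation}
Then $|a|\le C$, $|v'(r)|\le Cr$ and $|y_J|\le\delta_0/2$ on $[0,R]$, and $|y-\rho^S|\le\delta_0/2$ on $[L,R]$.
\end{lemma}

\begin{proof}
{\it Step 1. Uniform bounds.} By \eqref{bc} and Lemma \ref{KO} (1), $|y|\le C$ on $[0,R]$. Hence $|v'(r)|\le Cr$, and $H(1)\le C$. Since $H$ is non-increasing, $u'$ and $y'$ are uniformly bounded on $[1,R]$.

{\it Step 2. We show that $P(R)\le C$.} At $r=R$, \eqref{bc} and \eqref{K} give
$$Q=y_J\cdot K_Jy_J\le\sum_{j\in J}K_{jj}y_j^2\le\frac12\sum_{j\in J}y_j\le w^S\cdot y .$$
So \eqref{P} implies
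\begin{equation}\label{PR}
\tfrac12R^2\|u'(R)\|^2+P(R)\le2t^2\|N\|^2+Cm(R).
\end{equation}
By \eqref{wj}, $f_j\ge y_j/2$ on $[0,R]$ for $j\in J$. Thus \eqref{mass} gives $R^2\|u'(R)\|^2\ge c(m(R)-C)_+^2$. Therefore $m(R)\le C$, and then $P(R)\le C$.

{\it Step 3. Choice of $L$ and $\Lambda$.} Suppose that $|y(r)-\rho^S|>\delta_0/2$ for some $r\in[2,R]$. By Step 1, $Q\ge c$ on $[r-\ell,r]$, with uniform constants $c>0$ and $\ell\in(0,1)$. So $P(R)\ge c\ell(r-1)$. By Step 2, this cannot happen for $r\ge L$, where $L$ is a uniform constant.

For $i\in S$, we now have $\delta_0\le y_i(L)\le C$. Together with $|v(L)-v(0)|\le CL^2$, this bounds $a$. For $j\in J$ and $r\le L$,
$$y_j(r)\le L^{2N_j}e^{\alpha_j+CL^2}\le\delta_0/2,$$
provided $\Lambda$ is large.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thmD}.}
Take $\Lambda$ from Lemma \ref{apr}, and fix $R\ge L$.

{\it Step 1. We solve \eqref{bc} for $t=1$.}

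Let $\mathcal O$ be the set of $(t,a)\in[0,1]\times\R^S$ for which the solution of \eqref{ivp} exists on $[0,R]$ and $|y_J|<\delta_0$ there. It is relatively open, and
$$F(t,a)=\big(u_i(R)-\log\rho^S_i\big)_{i\in S}$$
is continuous on $\mathcal O$.

The zero set of $F$ is compact. Indeed, by Lemma \ref{apr}, along any sequence of zeros the functions $v$ are bounded in $C^1([0,R])$ and $|y_J|\le\delta_0/2$. So a subsequence converges to a solution whose parameters lie in $\mathcal O$.

At $t=0$, the right hand side of \eqref{PR} vanishes. Hence a zero of $F(0,\cdot)$ has $y\equiv\rho^S$, and the only zero is $a=(\log\rho^S_i)_{i\in S}$. The linearized equation at this solution is $\Delta\xi=(K_SD)^2\xi$, where $D=\mathrm{diag}(\rho_i^S)_{i\in S}$. Therefore
$$\partial_aF=I_0(RK_SD),$$
where $I_0$ is the modified Bessel function. The eigenvalues of $K_SD$ are real and positive, so this matrix has positive determinant. Thus the Brouwer degree of $F(0,\cdot)$ is $1$. By homotopy invariance, $F(1,\cdot)$ has a zero $a_R$.

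If $S=\emptyset$, there is no unknown $a$. In that case the same argument shows that $\mathcal O$ is open and closed in $[0,1]$. It contains $0$, and hence it contains $1$.

{\it Step 2. We let $R\to\infty$.}

By Lemma \ref{apr}, along a subsequence $a_R$ converges to some $\alpha_S$, and the functions $v$ converge locally uniformly on $[0,\infty)$. The limit gives an entire radial solution of \eqref{sys} with initial data $\alpha$, and $|y-\rho^S|\le\delta_0/2$ on $[L,\infty)$. By Theorem \ref{thmA}, $y$ converges to a vacuum. Since distinct vacua are at distance at least $2\delta_0$, this vacuum is $\rho^S$. \qed

\end{document}
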